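# The relativistic Boltzmann equation with strong angular singularity and polynomial tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** The special relativistic Boltzmann equation is studied on the torus for cross sections subject only to two integral conditions. These admit every angular singularity of order less than two, and they require neither a product structure nor any regularity of the cross section. Local well-posedness is proved for large non-negative data with polynomial decay in momentum. Every Jüttner equilibrium is shown to be asymptotically stable in the same class. The proof writes the collision operator through spherical means on the mass shell. It combines a Sobolev estimate that uses no coercivity, a Povzner inequality, and the dissipation of relative entropy.

**Key words:** relativistic Boltzmann equation, strong angular singularity, polynomial tails, Lorentz boosts, spherical means, relative entropy.

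## 1. Introduction

The purpose of this paper is to solve the Cauchy problem for the relativistic Boltzmann equation over the whole range of angular singularities, locally in time for large data and globally near equilibrium. With the mass and the speed of light equal to one, the problem reads
$$
\partial_tF+\hat p\cdot\nabla_xF=Q(F,F),\qquad F|_{t=0}=F_0\ge0, \tag{1.1}
$$
where $(x,p)\in\mathbb T^3\times\mathbb R^3$, $p^0=\sqrt{1+|p|^2}$, $\hat p=p/p^0$, and
$$
Q(F,G)(p)=\int_{\mathbb R^3}\int_{\mathbb S^2}\frac{g\sqrt s}{p^0q^0}\,\sigma(g,\theta)\big(F(q')G(p')-F(q)G(p)\big)\,d\omega\,dq. \tag{1.2}
$$
Write $\mathbf p=(p^0,p)$ and $\langle\mathbf p,\mathbf q\rangle=p\cdot q-p^0q^0$. Then $g^2=\langle\mathbf p-\mathbf q,\mathbf p-\mathbf q\rangle$, $s=g^2+4$, and
$$
\mathbf p'=(1-\tau)\mathbf p+\tau\mathbf q+g\sqrt{\tau(1-\tau)}\,\mathbf n,\qquad \mathbf q'=\mathbf p+\mathbf q-\mathbf p',\qquad \tau=\sin^2\tfrac\theta2. \tag{1.3}
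$$
Here $\mathbf n$ runs over the unit circle orthogonal to $\mathbf p$ and $\mathbf q$. We have $d\omega=\sin\theta\,d\theta\,d\mathbf n$, and the integral in $\mathbf n$ is taken first. After the usual symmetrization, $0<\theta\le\pi/2$.

The cross section $\sigma\ge0$ is a measurable function. We assume that for some $\epsilon\in(0,1]$ and $K\ge1$,
$$
\int_0^\infty\!\!\int_0^{\pi/2}\sigma(g,\theta)\,(g\theta)^{3-\epsilon}s^{1-K}\,d\theta\,dg<\infty. \tag{A1}
$$
For the global result we also assume
$$
\int_R^{2R}\!\!\int_0^{\pi/2}\sigma(g,\theta)\,\theta^3\,d\theta\,dg\ge R^{-K}\quad\text{for all large }R. \tag{A2}
$$
The exponent $K$ may be arbitrarily large. Both conditions hold for
$$
\sigma(g,\theta)\sin\theta\sim g^{\varrho}\,\theta^{-1-\gamma},\qquad \gamma<2,\quad \varrho>-4. \tag{1.4}
$$
They also hold for
$$
\sigma(g,\theta)=\frac{P(g^2,\cos\theta)}{s\,\big(\mu^2+g^2\sin^2\frac\theta2\big)^2\big(\mu^2+g^2\cos^2\frac\theta2\big)^2}, \tag{1.5}
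$$
where $\mu>0$ and $P$ is a non-zero polynomial, non-negative in the physical region. Indeed, $\sigma$ is then polynomially bounded, and $\int P\theta^3d\theta$ is a non-zero polynomial in $g^2$. The screened Møller cross section has the form (1.5). Its forward peak narrows as the energy grows, so it is not comparable to a product $\Phi(g)\sigma_0(\theta)$.

We recall the earlier work. Local solutions for cutoff cross sections go back to Bichteler [6]. Dudyński and Ekiel-Jeżewska [9] studied the linearized equation and introduced the standard classes of hard and soft interactions. Global stability of the Jüttner equilibrium on the torus was proved by Glassey and Strauss [10] for hard interactions and by Strain [25] for the full classes of [9]. The angular kernel is integrable in these works. Momentum derivatives are a known difficulty, because derivatives of the collision map grow in the momenta. This was overcome in the cutoff case by Guo and Strain [14]; see also the chain rule of Cao and Li [7].

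The closest result to ours is that of Jang and Strain [19], who constructed global solutions $F=J+\sqrt Jf$ near an equilibrium $J$ without cutoff. They treat product kernels satisfying (1.4) with
$$
0<\gamma<1,\qquad -\min\{\tfrac32+\gamma,\,2\}<\varrho<2.
$$
The strong singularities $1\le\gamma<2$ are explicitly left aside there, and so is the non-negativity of the solution. To our knowledge, well-posedness of (1.1) for $1\le\gamma<2$ has remained open, even locally in time.

More is known for the Newtonian equation with power-law kernels. The non-cutoff theory with Gaussian tails is due to Gressman–Strain [12] and Alexandre–Morimoto–Ukai–Xu–Yang [2]. Polynomial tails were treated by Gualdani–Mischler–Mouhot [13] for hard spheres, by Hérau–Tonon–Tristani [17] for mild singularities, and by Alonso–Morimoto–Sun–Yang [3] for strong ones. Local solutions for large data with polynomial tails are constructed in [16, 21].

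Under (A1) and (A2) the collision operator has no definite order, so we cannot rely on matching upper and lower bounds in a fractional norm. Our proof has three parts instead.

First, we differentiate along Lorentz boosts, which obey the Leibniz rule for $p^0Q$. Collisions with very small momentum transfer form a degenerate diffusion with a small coefficient. They are handled by integration by parts, as in Oleinik's theory [24] and in Chaturvedi's work on the Landau equation [8]. The other collisions gain one momentum derivative, and velocity averaging makes them of lower order in $x$ as well.

Second, a Povzner inequality propagates one high moment. Together with the first step, it shows that the high norms grow at most polynomially in time while some lower norms stay bounded.

Third, the relative entropy decays at a rate proportional to the number of moments. This decay beats the growth of the high norms, as in the method of Toscani and Villani [27].

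### Function spaces

Set $\|f\|_{L^r_m}=\|(p^0)^mf\|_{L^r(dx\,dp)}$. The spaces $H^j_m$ and $W^{j,\infty}_m$ are defined in the same way with ordinary derivatives in $(x,p)$. Let $B_i=p^0\partial_{p_i}$ be the boosts. The letter $D$ denotes any of the six fields $\partial_{x_i},B_i$, and $D^I$ is a word of length $|I|$ in them. Put
$$
\|f\|_{\mathcal H^j}^2=\sum_{|I|\le j}\|D^If\|_{L^2}^2,\qquad \|f\|_{\mathcal W^j}=\sum_{|I|\le j}\|D^If\|_{L^\infty}.
$$
Fix an integer $N\ge14$ and define
$$
X_k=\mathcal H^N\cap L^1_k,\qquad Y=H^{N-1}_\ell.
$$
Here $\ell$ is any sufficiently large number, depending on $N,\epsilon,K$. A *solution* on $[0,T]$ is a non-negative function $F\in L^\infty([0,T];X_k)\cap C([0,T];L^1)$ that satisfies (1.1) in distributions. For large $k$ it belongs to $C([0,T];Y)$, by Lemma 2.3.

The first result concerns large data, and it allows vacuum.

**Theorem 1.1.** *Assume (A1). There is $k_0$ such that for every integer $k\ge k_0$ and every $M>0$ there is $T>0$ with the following property. If $F_0\ge0$ and $\|F_0\|_{X_k}\le M$, then (1.1) has a unique solution on $[0,T]$.*

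For the second result, let
$$
J(p)=\exp(\alpha-\beta^0p^0+\beta\cdot p),\qquad \alpha\in\mathbb R,\quad|\beta|<\beta^0,
$$
be any Jüttner equilibrium, and let $\mathcal N=\operatorname{span}\{1,p_1,p_2,p_3,p^0\}$.

**Theorem 1.2.** *Assume (A1) and (A2). There are $k_0$ and $c_0>0$ such that for every integer $k\ge k_0$ and every $M>0$ there are $d_0,C>0$ with the following property. Suppose that $F_0\ge0$ and*
$$
\|F_0\|_{X_k}\le M,\qquad \|F_0-J\|_{L^1}\le d_0,\qquad \iint(F_0-J)\phi\,dp\,dx=0\quad(\phi\in\mathcal N).
$$
*Then (1.1) has a unique solution on $[0,\infty)$, and with $\vartheta=1/(4N+12)$,*
$$
\|F(t)-J\|_{Y}\le C\,\|F_0-J\|_{L^1}^{\vartheta/8}\,(1+t)^{-c_0k}. \tag{1.6}
$$

**Remark 1.3.** The assumptions include the cross sections of [10, 19, 25]. In their respective classes, those papers need less regularity than we do, and they obtain exponential decay for hard interactions. We have not tried to minimize $N$ or $k_0$.

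**Remark 1.4.** In this generality, (1.6) cannot be improved beyond an algebraic rate with exponent proportional to $k$. For $\sigma=1/s$ the collision frequency of the solution is at most $C/p^0$, so $F(t,x+t\hat p,p)\ge e^{-Ct/p^0}F_0(x,p)$. If $F_0\ge c(p^0)^{-k-4}$, integration over $p^0>t$ gives $\|F(t)-J\|_{L^1}\ge ct^{-k-1}$ for large $t$.

Section 2 describes the collision geometry and collects preliminary estimates. Upper bounds on $Q$ are proved in Section 3, coercivity in Section 4, and the averaging estimate in Section 5. Section 6 contains the energy estimates, and Section 7 proves the two theorems. The Appendix identifies the collision invariants.

Throughout, $C$ and $c$ are positive constants. The letter $\nu$ denotes an exponent that may change from line to line. It depends only on $N,\epsilon,K$, and in particular not on $k$.

## 2. Preliminary estimates

The mass shell $\mathbb H=\{\mathbf p:p\in\mathbb R^3\}$ is hyperbolic three-space, with volume $dp/p^0$ and $\cosh\operatorname{dist}(p,q)=-\langle\mathbf p,\mathbf q\rangle$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(dx\,dp/p^0)$. Thus $\|f\|\le\|f\|_{L^2}$. As usual, $u,u_*,u',u'_*$ stand for $u(p),u(q),u(p'),u(q')$.

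Let $\bar g=g\sqrt\tau$ be the momentum transfer. By (1.3), the distances
$$
r=\operatorname{dist}(p,q)=\operatorname{dist}(p',q'),\qquad a=\operatorname{dist}(p,p')=\operatorname{dist}(q,q'),\qquad b=\operatorname{dist}(p,q')
$$
are given by
$$
2\sinh\tfrac r2=g,\qquad 2\sinh\tfrac a2=\bar g,\qquad 2\sinh\tfrac b2=g\sqrt{1-\tau}. \tag{2.1}
$$
Hence $a\le b\le r$ and $a^2\le\bar g^2\le s\tau$. We also have
$$
s\le4p^0q^0,\qquad s\le4p'^0q'^0. \tag{2.2}
$$

Fix $(g,\theta)$. Let $\mathbb E_p$ be the mean over $q$ in the sphere of radius $r$ about $p$ and over $\mathbf n$. Define
$$
\mathcal C^+(u,w)=\mathbb E_p[u'_*w'],\qquad \mathcal C^-(u,w)=\mathbb E_p[u_*w],\qquad \mathcal C=\mathcal C^+-\mathcal C^-.
$$
Polar coordinates about $p$ give
$$
p^0Q(u,w)=\int\mathcal C(u,w)\,d\lambda,\qquad d\lambda=4\pi^2g^3s\,\sigma(g,\theta)\sin\theta\,d\theta\,dg. \tag{2.3}
$$

Let $d\Omega=\mathbb E_p\,dp/p^0$, a measure on the collisions with parameters $(g,\theta)$. These collisions all have the same Gram matrix, so the orthochronous Lorentz group acts transitively on them. The measure $\Omega$ is the image of Haar measure, and the group is unimodular. This has three consequences.

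- The measure $\Omega$ is invariant under $(p,q,p',q')\mapsto(q,p,q',p')$ and under $(p,q,p',q')\mapsto(p',q',p,q)$.
- Each of the four momenta has law $dp/p^0$. So does the point at any fixed distance along the geodesic from $p$ to $p'$.
- Each field $D$ obeys the Leibniz rule for $\mathcal C^\pm$. When $D$ acts on all four momenta at once, it can be integrated by parts in $d\Omega\,dx$.

The boosts control intrinsic derivatives. Along a unit speed geodesic $\mathbf y(t)$ we have $\frac d{dt}w(y)=\sum_ic_iB_iw$ with $c_i=\dot y_i/y^0$. Here $|c|\le1$, and $|\dot c|\le2$ because $\ddot{\mathbf y}=\mathbf y$. Thus
$$
|\nabla_{\mathbb H}w|\le\sum_i|B_iw|,\qquad |\nabla^2_{\mathbb H}w|\le C\sum_{1\le|I|\le2}|B^Iw|. \tag{2.4}
$$

Assumption (A1) says that $\int\tau\bar g^{-\epsilon}s^{-K}d\lambda<\infty$. Let $L=(K+1)/\epsilon$ and $K_1=K+2L+2$. For $0<\delta\le1$ we split
$$
\lambda=\lambda_0+\lambda_1,\qquad \lambda_0=\mathbf 1_{\{\bar g\le\delta s^{-L}\}}\lambda.
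$$
On the set carrying $\lambda_0$ we have $1\le(\delta s^{-L}/\bar g)^\epsilon$. On the set carrying $\lambda_1$ we have $\tau\ge\delta^2s^{-2L-1}$. Since $\bar g^\epsilon\le s$, it follows that
$$
\int s\tau\,d\lambda_0\le C\delta^\epsilon,\qquad \int s^{-K_1}d\lambda_1\le C\delta^{-2},\qquad \int\tau s^{-K_1}d\lambda\le C. \tag{2.5}
$$

Let $M_\rho$ be the mean over spheres of radius $\rho$ in $\mathbb H$. The next lemma replaces the cancellation lemma of [1]. It holds for each $(g,\theta)$, so it requires no regularity of $\sigma$.

**Lemma 2.1.** *For $j=0,1$, the operator $M_\rho$ maps $H^{j-1}(\mathbb H)$ to $H^j(\mathbb H)$ with norm at most $C(1+1/\sinh\rho)$. Moreover,*
$$
\|(M_b-M_r)u\|\le C\tau\|u\|,\qquad \|(M_b-M_r)u\|_{L^\infty}\le C\tau\|u\|_{\mathcal W^1}. \tag{2.6}
$$

*Proof.* The spectrum of $-\Delta_{\mathbb H}$ is $[1,\infty)$, and the classical formula for spherical means [15] is
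$$
M_\rho=\varphi_\rho\big(\sqrt{-\Delta_{\mathbb H}-1}\big),\qquad \varphi_\rho(\xi)=\frac{\sin\rho\xi}{\xi\sinh\rho}.
$$
The first assertion follows from $|\sin(\rho\xi)/\xi|\le C(1+\rho)/(1+\xi)$. Next, $|\partial_\rho\varphi_\rho|\le2/\tanh\rho$. By (2.1),
$$
(r-b)\cosh\tfrac b2\le g\big(1-\sqrt{1-\tau}\big),
$$
so $r-b\le3\tau\tanh(b/2)$. Integration over $\rho\in[b,r]$ gives the first bound in (2.6). The second follows from $r-b\le3\tau$ and (2.4). ∎

We next compare weights before and after a collision. As in [3, Lemma 2.1], we keep the two leading coefficients exactly, while the term of first order in $\theta$ cancels by symmetry. A relativistic Povzner inequality for cutoff kernels is given in [26].

**Lemma 2.2.** *Let $m\ge2$ be an integer, $W=(p^0)^m$, $E=p^0$ and $E_*=q^0$. Let a bar denote the mean over $\mathbf n$. Then*
$$
\overline{W'+W'_*}-W-W_*\le C_m\tau(EE_*)^{m/2}, \tag{2.7}
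$$
$$
\overline{W'}-W\le C_m\tau W_*,\qquad \overline{W'+W'_*}-W\le C_mW_*, \tag{2.8}
$$
$$
\overline{p'^0}-E=\tau(E_*-E),\qquad E+E_*\le4(E+q'^0). \tag{2.9}
$$

*Proof.* Formula (1.3) gives a point of $\mathbb H$ for every $\tau\in[0,1]$ and every $\mathbf n$. Positivity of its energy at $\tau=E/(E+E_*)$ shows that $|gn^0|\le2\sqrt{EE_*}$. Hence
$$
p'^0=(1-\tau)E+\tau E_*+z,\qquad q'^0=\tau E+(1-\tau)E_*-z,
$$
where $z$ is odd in $\mathbf n$ and $z^2\le4\tau(1-\tau)EE_*$. In particular, $\sqrt{q'^0}\ge\sqrt{(1-\tau)E_*}-\sqrt{\tau E}$. Since $\tau\le1/2$, this proves (2.9).

Expand the $m$-th powers and use that odd powers of $z$ have mean zero. With $\mathfrak r=E^{m-1}E_*+EE_*^{m-1}$ we get
$$
\overline{W'}\le(1-\tau)^mE^m+\tau^mE_*^m+C_m\tau\mathfrak r,\qquad \overline{W'_*}\le\tau^mE^m+(1-\tau)^mE_*^m+C_m\tau\mathfrak r.
$$
Since $1-(1-\tau)^m-\tau^m\ge\tau$, Young's inequality gives (2.8). The left side of (2.7) is at most $\tau(2C_m\mathfrak r-E^m-E_*^m)$. This is negative unless $E$ and $E_*$ are comparable, which proves (2.7). ∎

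Finally, define the intermediate norm
$$
\|f\|_Z=\|f\|_Y+\|f\|_{L^2_{k/2+K_1}}.
$$
From now on $k\ge\max\{10K_1,\,2(N+3)\ell\}$.

**Lemma 2.3.** *We have $\|f\|_Z\le C\|f\|_{L^1}^\vartheta\|f\|_{X_k}^{1-\vartheta}$.*

*Proof.* Let $\vartheta_j=(N-j)/(N+3)$. Apply the six-dimensional Gagliardo–Nirenberg inequality on the product of $\mathbb T^3$ with each unit cube, and sum by Hölder's inequality. This gives
$$
\|f\|_{H^j_{m\vartheta_j}}\le C\|f\|_{L^1_m}^{\vartheta_j}\|f\|_{H^N}^{1-\vartheta_j}.
$$
Take $m=3k/4$ and $j=0,N-1$. Then $m\vartheta_0\ge k/2+K_1$ and $m\vartheta_{N-1}\ge\ell$. It remains to use $\|f\|_{L^1_m}\le\|f\|_{L^1}^{1/4}\|f\|_{L^1_k}^{3/4}$ and $\|f\|_{H^N}\le C\|f\|_{\mathcal H^N}$. ∎

We will often use the following consequence of Sobolev embedding. If $m+N\le\ell$, then $\|f\|_Y$ controls $\|D^If\|_{L^2_m}$ for $|I|\le N-1$, and it controls $\|D^If\|_{L^\infty_m}$ for $|I|\le N-5$. The weights $m$ to which we apply this depend only on $N,\epsilon,K$. They determine how large $\ell$ must be.

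## 3. Upper bounds on the collision operator

We start with grazing collisions.

**Proposition 3.1.** *Let $\bar g\le1$ and $m\ge0$. Then*
$$
\|\mathcal C(u,w)\|\le Cs\tau\min\big\{\|u\|_{\mathcal W^1}\|w\|_{\mathcal H^2},\ \|u\|_{L^2}\|w\|_{\mathcal W^2}\big\}, \tag{3.1}
$$
$$
\|\mathcal C(u,w)/p^0\|_{L^1_m}\le Cs\tau\|u\|_{L^2}\|w\|_{H^2_{m+2}}. \tag{3.2}
$$
*For $\chi\in\mathcal W^1$ and $z\in\mathcal H^1$,*
$$
|(\mathcal C(u,w),\chi Dw+z)|\le Cs\tau\|u\|_{\mathcal W^1}\|w\|_{\mathcal H^1}\big(\|\chi\|_{\mathcal W^1}\|w\|_{\mathcal H^1}+\|z\|_{\mathcal H^1}\big). \tag{3.3}
$$
*If $u\ge0$, then*
$$
(\mathcal C(u,w),w)\le C\tau\|u\|_{\mathcal W^1}\|w\|^2. \tag{3.4}
$$

*Proof.* Write
$$
\mathcal C(u,w)=\mathcal L_uw+w\,(M_b-M_r)u,\qquad \mathcal L_uw=\mathbb E_p[u'_*(w'-w)].
$$
The second term satisfies (3.1)–(3.3) by (2.6), so we consider $\mathcal L_uw$.

Let $\omega_1,\omega_2$ be the unit tangent vectors at $p$ that point to $p'$ and $q'$. By (2.1), $\cosh r=\cosh a+\cosh b-1$. The hyperbolic law of cosines in the triangle $pp'q'$ therefore gives
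$$
\omega_1\cdot\omega_2=\tanh\tfrac a2\,\tanh\tfrac b2\le\tfrac a2.
$$
Given $p$ and $q'$, the vector $\omega_1$ is uniformly distributed on a circle about $\omega_2$. Its conditional mean thus has length at most $a/2$. Let $y(t)$, $0\le t\le1$, be the geodesic from $p$ to $p'$. Taylor's formula yields
$$
|\mathcal L_uw|\le a^2\,\mathbb E_p\Big[|u'_*|\Big(|\nabla_{\mathbb H}w(p)|+\int_0^1|\nabla^2_{\mathbb H}w(y(t))|\,dt\Big)\Big].
$$
Now (3.1) and (3.2) follow from (2.4) and Hölder's inequality in $d\Omega\,dx$. For (3.2) we also use $p^0\le e^ay^0(t)$.

For (3.3), write $\mathsf dw=w'-w$ and $\mathsf mw=(w'+w)/2$. Define $\mathsf du_*$ and $\mathsf mu_*$ in the same way from $u_*,u'_*$. Exchanging primed and unprimed momenta gives
$$
2(\mathcal L_uw,h)=\iint\mathsf dw\,(u'_*h-u_*h')\,d\Omega\,dx=\iint\mathsf dw\,\big(\mathsf du_*\,\mathsf mh-\mathsf mu_*\,\mathsf dh\big)\,d\Omega\,dx.
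$$
We have $|\mathsf du_*|\le a\|u\|_{\mathcal W^1}$ and $\|\mathsf dw\|_{L^2(d\Omega\,dx)}\le Ca\|w\|_{\mathcal H^1}$. This settles the case $h=z$.

For $h=\chi Dw$ we use $\mathsf dh=\mathsf m\chi\,D(\mathsf dw)+\mathsf d\chi\,\mathsf m(Dw)$. The only term that is not bounded directly is
$$
\iint\mathsf mu_*\,\mathsf m\chi\;\mathsf dw\,D(\mathsf dw)\,d\Omega\,dx=-\frac12\iint D(\mathsf mu_*\,\mathsf m\chi)\,(\mathsf dw)^2\,d\Omega\,dx.
$$
Its modulus is at most $Ca^2\|u\|_{\mathcal W^1}\|\chi\|_{\mathcal W^1}\|w\|^2_{\mathcal H^1}$. This proves (3.3).

Finally, if $u\ge0$, then
$$
(\mathcal C(u,w),w)=\iint u_*w(w'-w)\,d\Omega\,dx\le\frac12\iint u_*(w'^2-w^2)\,d\Omega\,dx=\frac12\big((M_b-M_r)u,\,w^2\big).
$$
So (3.4) follows from (2.6). ∎

For the other collisions, (2.2) and (2.5) give
$$
\int\|\mathcal C^\pm(u,w)\|\,d\lambda_1\le C\delta^{-2}\min\big\{\|u\|_{L^\infty_{K_1}}\|w\|_{L^2_{K_1}},\ \|u\|_{L^2_{K_1}}\|w\|_{L^\infty_{K_1}}\big\}. \tag{3.5}
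$$
The same argument with the Cauchy–Schwarz inequality, together with (3.2), shows that
$$
\|Q(u,w)\|_{L^1}\le\int\|\mathcal C(u,w)/p^0\|_{L^1}\,d\lambda\le C\|u\|_Y\|w\|_Y. \tag{3.6}
$$

The loss of weight in (3.5) is not acceptable at the highest order of differentiation. We compensate for it by a gain of regularity. Let $\{\psi_i(p)\}_{i\ge0}$ be a smooth dyadic partition of unity, with $p^0\sim2^i$ on the support of $\psi_i$. Set
$$
\mathcal S_m(h)=\sum_{i\ge0}2^{im}\|\psi_ih\|_{L^2_xH^{-1}_p},
$$
where $H^{-1}_p$ is the Euclidean Sobolev space. The next estimate is a version, for rough cross sections, of the smoothing property of the gain term due to Lions [22] and Andréasson [4]. Such smoothing is used to propagate regularity in [23].

**Proposition 3.2.** *There is $m_0=m_0(\epsilon,K)$ such that*
$$
\int\big(\|\mathcal C^+(F,h)\|+\|\mathcal C^+(h,F)\|+\|\mathcal C^-(h,F)\|\big)\,d\lambda_1\le C\delta^{-\nu}\|F\|_{W^{5,\infty}_{m_0}}\,\mathcal S_{m_0}(h). \tag{3.7}
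$$

*Proof.* Each of the three terms has the form $\mathbb E_p[h(y)F(y_1)]$, where $(y,y_1)$ is $(p',q')$, $(q',p')$ or $(q,p)$. Let $\rho=\operatorname{dist}(p,y)\ge a$.

Fix $x$, and replace $h,F$ by $h_i=\psi_ih$ and $F_j=\psi_jF$. Put $R=2^{\max(i,j)}$. In all three cases $y^0+y_1^0$ is the total energy of the collision. Hence only collisions whose four energies are at most $CR$ contribute. For these,
$$
s\le CR^2,\qquad \sinh\rho\ge\bar g\ge c\delta R^{-2L}.
$$
By (2.5), their parameters form a set of $\lambda_1$-measure at most $C\delta^{-2}R^{2K_1}$.

Let $\Lambda_p$ be the pure boost that sends $(1,0)$ to $\mathbf p$, and write $\mathbf y=\Lambda_p(\cosh\rho,\omega\sinh\rho)$ with $\omega\in\mathbb S^2$. The conditional mean of $F_j(y_1)$ given $(p,y)$ is the mean of
$$
F_j\big(\Lambda_p(\cosh\rho_1,\omega_1\sinh\rho_1)\big),\qquad \rho_1=\operatorname{dist}(p,y_1),
$$
over a circle $\omega_1\cdot\omega=\mathrm{const}$. Parametrize this circle by a rotation that depends smoothly, locally, on $\omega$. We see that the mean has $C^5$ norm at most $CR^\nu\|F_j\|_{C^5}$ in $(p,\omega)$ for $p^0\le CR$.

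Extend this function to all $\omega\in\mathbb R^3$, with compact support in $\omega$. Substitute for $\omega$ the spatial part of $\Lambda_p^{-1}\mathbf y/\sinh\rho$, and cut off to $p^0,y^0\le CR$. We obtain a compactly supported function $\Phi(p,y)$ with
$$
\mathbb E_p[h_i(y)F_j(y_1)]=M_\rho\big[\Phi(p,\cdot)h_i\big](p),\qquad \|\Phi\|_{H^5(\mathbb R^6)}\le C(R/\delta)^\nu\|F_j\|_{C^5}.
$$

Now write $\Phi=\int\widehat\Phi(\zeta,\zeta')e^{\mathrm i(\zeta\cdot p+\zeta'\cdot y)}d\zeta\,d\zeta'$. On functions supported in $p^0\le CR$, the hyperbolic and Euclidean $H^{-1}$ norms differ by at most a factor $CR^\nu$. By Lemma 2.1, the $L^2(\mathbb H)$ norm of our term is at most
$$
C(R/\delta)^\nu\|h_i\|_{H^{-1}_p}\int|\widehat\Phi|\,(1+|\zeta'|)\,d\zeta\,d\zeta'\le C(R/\delta)^\nu\|F_j\|_{C^5}\|h_i\|_{H^{-1}_p}.
$$
Take the $L^2$ norm in $x$, integrate in $\lambda_1$, and sum over $i,j$. This gives (3.7) when $m_0$ is large. ∎

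The last bound concerns the weak form of $Q$. Let $\mathcal T_m$ be the set of complex functions $\phi(p)$ with $|\partial^\alpha\phi|\le(p^0)^m$ for $|\alpha|\le2$.

**Lemma 3.3.** *For $\phi\in\mathcal T_m$,*
$$
\int Q(u,w)\phi\,dp=\iint u_*w\,(\overline{\phi'}-\phi)\,d\Omega\,d\lambda,\qquad |\overline{\phi'}-\phi|\le C\tau s^{-K_1}(p^0q^0)^{m+K_1+2}. \tag{3.8}
$$
*In particular, with norms in $p$ only, the integral is bounded by $C\|u\|_{L^r_{m+K_1+2}}\|w\|_{L^{r'}_{m+K_1+2}}$ for any conjugate exponents $r,r'$.*

*Proof.* The identity follows from the symmetry of $\Omega$. By (1.3) and the bound $|gn^0|\le2\sqrt{p^0q^0}$,
$$
\overline{p'}-p=\tau(q-p),\qquad |p'-p|^2\le C\tau(p^0+q^0)^2.
$$
Taylor's formula and (2.2) give the inequality in (3.8). The last assertion follows from Hölder's inequality and (2.5). ∎

## 4. Coercivity of the linearized operator

In this section we assume (A1) and (A2). For large $R$, (A2) gives $\int_{R\le g\le2R}\tau\,d\lambda\ge R^{-K}$. By (A1), the set $\{\bar g\le s^{-L'}\}$ contributes at most $CR^{2K-2\epsilon L'}$ to this integral. Choose $L'$ and then $K'$ large, and set
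$$
\lambda_\flat=s^{-K'}\mathbf 1_{\{\bar g>s^{-L'}\}}\lambda\le\lambda.
$$
As in (2.5), the measure $\lambda_\flat$ is finite. Moreover,
$$
\int_{R\le g\le2R}\tau\,d\lambda_\flat\ge R^{-\nu}\quad\text{for large }R. \tag{4.1}
$$
Let $\Pi$ be the orthogonal projection onto $\mathcal N$ in $L^2(J\,dp)$, and define
$$
\mathcal D(\phi)=\iint JJ_*(\phi'+\phi'_*-\phi-\phi_*)^2\,d\Omega\,d\lambda_\flat,\qquad |\phi|_{-\kappa}^2=\int\phi^2J\,(p^0)^{-2\kappa}\,dp.
$$

**Proposition 4.1.** *There are $\kappa=\kappa(\epsilon,K)>0$ and $c>0$ such that*
$$
\mathcal D(\phi)\ge c\,|\phi-\Pi\phi|^2_{-\kappa}\qquad\text{for all }\phi\in L^2(J\,dp).
$$

*Proof.* **Step 1. Large momenta.** Since $JJ_*=J'J'_*$, the symmetries of $\Omega$ give
$$
\mathcal D(\phi)=2\iint JJ_*(\phi'-\phi)^2+4\iint JJ_*(\phi\phi_*-\phi'\phi_*).
$$
Put $G=\sqrt J\phi$. The second integrand equals $\sqrt{JJ_*}\,GG_*-\sqrt{JJ'_*}\,G'G_*$. By (2.9), both square roots are bounded by $Ce^{-c(p^0+q^0)}$. So the second integral is at most $C\|e^{-cp^0}G\|^2_{L^2_p}$ in modulus.

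For the first integral we use $p^0$ as a Lyapunov function, in the manner of [5]. Start from the elementary inequality
$$
(\phi'-\phi)^2\ge\phi^2\Big(1-\frac{p'^0}{p^0}\Big)+\phi'^2\Big(1-\frac{p^0}{p'^0}\Big).
$$
By symmetry and (2.9), it gives
$$
\iint JJ_*(\phi'-\phi)^2\ge2\int G^2\,V\,\frac{dp}{p^0},\qquad V(p)=\int\tau\,\mathbb E_p\Big[J_*\Big(1-\frac{q^0}{p^0}\Big)\Big]d\lambda_\flat.
$$
The region $q^0>p^0$ contributes at least $-Ce^{-cp^0}$ to $V$, and elsewhere the integrand is non-negative.

Write $p^0=\cosh\rho=1+R^2/2$. If $R\le g\le2R$, then $0\le r-\rho\le\log8$. Under $\mathbb E_p$, the energy $q^0$ is uniformly distributed on $[\cosh(r-\rho),\cosh(r+\rho)]$. Thus $q^0\le6$ with probability at least $c(p^0)^{-2}$. By (4.1), $V(p)\ge c(p^0)^{-\nu}$ for large $p$. We conclude that for suitable $\kappa$ and $R_0$,
$$
|\phi|_{-\kappa}^2\le C\mathcal D(\phi)+C\int_{p^0\le R_0}\phi^2\,dp. \tag{4.2}
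$$

**Step 2. Compactness.** Suppose that the proposition fails. Then there are $\phi_n$ with $\Pi\phi_n=0$, $|\phi_n|_{-\kappa}=1$ and $\mathcal D(\phi_n)\to0$. Choose a compact set $\Gamma\subset(0,\infty)\times(0,\pi/2]$ with $\lambda_\flat(\Gamma)>0$. By Jensen's inequality,
$$
\phi_n-\frac1{\lambda_\flat(\Gamma)}\int_\Gamma(M_a+M_b-M_r)\phi_n\,d\lambda_\flat\longrightarrow0\quad\text{in }L^2_{\rm loc}.
$$
The radii lie in a compact subset of $(0,\infty)$, so the integral is bounded in $H^1_{\rm loc}$ by Lemma 2.1. Hence a subsequence of $\phi_n$ converges to some $\phi$, strongly in $L^2_{\rm loc}$ and weakly for the norm $|\cdot|_{-\kappa}$.

By (4.2), $\phi\ne0$. By weak convergence, $\int\phi\psi J\,dp=0$ for all $\psi\in\mathcal N$. On the other hand, $\phi'+\phi'_*=\phi+\phi_*$ holds $\Omega$-almost everywhere for some $(g,\theta)\in\Gamma$. Lemma A.1 then gives $\phi\in\mathcal N$, a contradiction. ∎

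## 5. Regularization by transport

To estimate $\mathcal S_m(h)$ when $h$ is a pure $x$-derivative, we use the commutator method of Jabin, Lin and Tadmor [18]. Define the weak norm
$$
[h]_m=\sup_{\phi\in\mathcal T_m}\Big\|\int h\phi\,dp\Big\|_{H^{-1}(\mathbb T^3)}.
$$

**Proposition 5.1.** *For every $m$ there is $m'$ with the following property. Suppose that $h\in C([0,T];L^2)$, $G\in L^\infty([0,T];L^2)$ and $\partial_th+\hat p\cdot\nabla_xh=G$. Then for all $0<\eta\le1$,*
$$
\int_0^T\mathcal S_m(h)\,dt\le C\sqrt{T(1+T)}\,\sup_{[0,T]}\Big(\eta\|h\|_{L^2}+\eta^{-8}\big([h]_{m'}+[G]_{m'}\big)\Big). \tag{5.1}
$$

*Proof.* Use $v=\hat p$ as the variable, so that $dp=(p^0)^5dv$. Let $h_i=(p^0)^5\psi_ih$, extended by zero to $v\in\mathbb R^3$, and define $G_i$ in the same way. The change of variables has polynomial distortion on the support of $\psi_i$. Hence
$$
\|h_i\|_{L^2_{x,v}}\le C2^{\nu i}\|h\|_{L^2},\qquad \|\psi_ih\|_{L^2_xH^{-1}_p}\le C2^{\nu i}\|h_i\|_{L^2_xH^{-1}_v}. \tag{5.2}
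$$
Let $(\zeta,\xi)$ be the Fourier variables of $(x,v)$. Then $(\partial_t-\zeta\cdot\nabla_\xi)\widehat h_i=\widehat G_i$.

Fix $0<\rho\le1$. The function $c\,2^{im'}\langle\xi\rangle^{-2}\psi_i(p)e^{-\mathrm i\xi\cdot\hat p}$ belongs to $\mathcal T_{m'}$. Therefore
$$
\big\|\langle\zeta\rangle^{-1}\mathbf 1_{\{|\xi|\le2/\rho\}}\widehat G_i\big\|_{L^2_{\zeta,\xi}}\le C\rho^{-7/2}2^{-im'}[G]_{m'}, \tag{5.3}
$$
and likewise for $h$.

Let $0\le\chi\le1$ be smooth, equal to one on $|\xi|\le1$, and zero on $|\xi|\ge2$. For $\zeta\ne0$ set
$$
\mathcal M(\zeta,\xi)=|\zeta|^{-1}\arctan\big(\xi\cdot\zeta/|\zeta|\big)\,\chi(\rho\xi).
$$
Then $\zeta\cdot\nabla_\xi\mathcal M\ge\langle\xi\rangle^{-2}-C\rho$, and
$$
\frac d{dt}\int\mathcal M|\widehat h_i|^2d\xi+\int(\zeta\cdot\nabla_\xi\mathcal M)|\widehat h_i|^2d\xi=2\operatorname{Re}\int\mathcal M\,\widehat G_i\,\overline{\widehat h_i}\,d\xi.
$$
Integrate in time, sum over $\zeta\neq0$, and use (5.3) with Young's inequality. For $\zeta=0$, use (5.3) on $|\xi|\le1/\rho$, and use $\langle\xi\rangle^{-2}\le\rho$ elsewhere. The result is
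$$
\int_0^T\|h_i\|^2_{L^2_xH^{-1}_v}dt\le C(1+T)\sup_{[0,T]}\Big(\rho\|h_i\|^2_{L^2_{x,v}}+\rho^{-8}4^{-im'}\big([h]^2_{m'}+[G]^2_{m'}\big)\Big).
$$
With $\nu$ as in (5.2), take $\sqrt\rho=\eta\,2^{-(m+2\nu+1)i}$. Apply the Cauchy–Schwarz inequality in time and sum over $i$. The sum converges for $m'=9(m+2\nu+1)$, and (5.1) follows. ∎

We write $m_1$ for the value of $m'$ that corresponds to $m=m_0$.

## 6. Energy estimates

### 6.1. Growth of the high norms

Let $Q^n$ be the operator (2.3) with $\lambda$ replaced by the finite measure $\lambda^n=\mathbf 1_{\{\bar g\ge1/n,\ g\le n\}}\lambda$. Since $\lambda^n\le\lambda$, the bounds of Sections 2 and 3 hold for $Q^n$ uniformly in $n$.

**Proposition 6.1.** *Let $0\le F\in C([0,T];X_k)$ solve (1.1) with $Q^n$ in place of $Q$. Then, with $C$ independent of $n$ and $T$,*
$$
\sup_{[0,T]}\|F\|_{X_k}\le C(1+T)^\nu\Big(\|F(0)\|_{X_k}+\big(1+\sup_{[0,T]}\|F\|_Z\big)^\nu\Big). \tag{6.1}
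$$

*Proof.* **Step 1. The moment.** Let $W=(p^0)^k$. By symmetry, (2.7), (2.2) and (2.5),
$$
\frac d{dt}\|F\|_{L^1_k}=\frac12\iiint FF_*(W'+W'_*-W-W_*)\,d\Omega\,d\lambda^n\,dx\le C\|F\|^2_{L^2_{k/2+K_1}}.
$$
This gives the required bound for $\|F\|_{L^1_k}$.

**Step 2. The differentiated equation.** Put
$$
\mathsf X=\sup_{[0,T]}\|F\|_{\mathcal H^N},\qquad \mathsf Y=1+\sup_{[0,T]}\|F\|_Y,\qquad \Theta=(1+T)\mathsf Y.
$$
Words of length less than $N$ are controlled by $\mathsf Y$. Let $|I|=N$ and $h=D^IF$. This function solves a transport equation with source in $C([0,T];L^2)$. Hence
$$
\frac12\frac d{dt}\|h\|^2_{L^2}=\iint h\,[\hat p\cdot\nabla_x,D^I]F\,dp\,dx+\sum\int\big(\chi_{I_0}\,\mathcal C(D^{I_1}F,D^{I_2}F),\,h\big)\,d\lambda^n.
$$
The sum runs over the partitions of $I$ into three subwords, and $\chi_{I_0}=p^0D^{I_0}(1/p^0)$. We have
$$
B_i\hat p_j=\delta_{ij}-\hat p_i\hat p_j,\qquad [B_i,B_j]=\hat p_iB_j-\hat p_jB_i. \tag{6.2}
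$$
In particular, $\chi_{I_0}$ is a polynomial in $\hat p$, and it belongs to every $\mathcal W^j$.

**Step 3. Grazing collisions.** The part of the sum that comes from $\lambda_0$ is at most $C\delta^\epsilon\mathsf Y\mathsf X^2$. This follows from (2.5) and Proposition 3.1, in three cases.

- If $I_2=I$, we use (3.4) and $F\ge0$.
- If $|I_2|=N-1$, let $w=D^{I_2}F$ and let $D$ be the missing letter. By (6.2), $\chi_{I_0}h=\chi_{I_0}Dw+z$ with $\|z\|_{\mathcal H^1}\le C\mathsf X$. Since $|I_1|\le1$, we can use (3.3).
- If $|I_2|\le N-2$, we use the first bound in (3.1) when $|I_1|\le N/2$, and the second otherwise. The factor estimated in $L^\infty$ carries at most $N/2+2\le N-5$ derivatives.

**Step 4. The other collisions.** If $|I_1|,|I_2|\le N-1$, then (3.5) gives the bound $C\delta^{-2}\mathsf Y^2\mathsf X$. The remaining terms are $(\mathcal C(F,h),h)$ and $(\mathcal C(h,F),h)$. Since $(\mathcal C^-(F,h),h)\ge0$, Proposition 3.2 bounds their contribution from above by $C\delta^{-\nu}\mathsf Y\mathsf X\,\mathcal S_{m_0}(h)$.

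Suppose first that $I$ contains a boost. Then $h$ is a combination of derivatives $\partial_x^\alpha\partial_p^{\alpha'}F$ of order at most $N$, with $|\alpha'|\ge1$ and with coefficients of polynomial growth. Hence $\mathcal S_{m_0}(h)\le C\mathsf Y$.

Otherwise $h=\partial_x^\alpha F$, and we apply Proposition 5.1 with $G=\partial_x^\alpha Q^n(F,F)$. Clearly $[h]_{m_1}\le C\mathsf Y$. Since $H^{N-1}(\mathbb T^3)$ is an algebra, (3.8) gives
$$
[G]_{m_1}\le C\iint\tau s^{-K_1}(p^0q^0)^{m_1+K_1+2}\,\|F(p)\|_{H^{N-1}_x}\|F(q)\|_{H^{N-1}_x}\,d\Omega\,d\lambda\le C\mathsf Y^2.
$$
In both cases
$$
\int_0^T\mathcal S_{m_0}(h)\,dt\le C(1+T)(\eta\mathsf X+\eta^{-8}\mathsf Y^2).
$$
So the integral of all collision terms over any interval $[0,t]\subset[0,T]$ is at most
$$
\mathcal R=C\Theta(\delta^\epsilon+\delta^{-\nu}\eta)\mathsf X^2+C\delta^{-\nu}\eta^{-8}\Theta^3\mathsf X.
$$

**Step 5. Conclusion.** Let $e_j$ be the supremum over $[0,T]$ of $\sum\|D^IF\|_{L^2}^2$, where the sum is over words of length $N$ with at most $j$ boosts. The transport commutator vanishes if $I$ contains no boost. In general it is a combination, with bounded coefficients, of words of length at most $N$ with fewer boosts than $I$. Therefore
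$$
e_0\le C\big(\|F(0)\|^2_{\mathcal H^N}+\mathcal R\big),\qquad e_j\le C\big(\|F(0)\|^2_{\mathcal H^N}+\mathcal R\big)+CT\sqrt{e_j}\,\big(\sqrt{e_{j-1}}+\mathsf Y\big).
$$
By induction,
$$
\mathsf X^2\le C(1+T)^{2N}\big(\|F(0)\|^2_{\mathcal H^N}+\mathsf Y^2+\mathcal R\big).
$$
Choose $\delta^\epsilon=c\,\Theta^{-2N-1}$ with $c$ small, and then $\eta=\delta^{\nu+\epsilon}$. The terms in $\mathsf X^2$ on the right are absorbed, and we obtain $\mathsf X\le C(1+T)^N\|F(0)\|_{\mathcal H^N}+C\Theta^\nu$. ∎

### 6.2. The difference of two solutions

**Proposition 6.2.** *Under (A1), two solutions with the same initial datum coincide.*

*Proof.* Let $u$ be their difference and $S\ge0$ their mean. Then
$$
\partial_tu+\hat p\cdot\nabla_xu=G:=Q(S,u)+Q(u,S).
$$
We take $\delta=1$ and allow constants to depend on $\sup_t\|S\|_Y$. Set $m_2=m_1+K_1+2$, and fix an integer $m\ge3(m_2+1)/2$.

Let $W=(p^0)^m$. For each $(g,\theta)$, the symmetries of $\Omega$ give
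$$
\int\operatorname{sgn}(u)\,W\,\mathcal C(S,u)\frac{dp}{p^0}\le\int S_*|u|\,(W'-W)\,d\Omega,
$$
$$
\int W\,|\mathcal C(u,S)|\frac{dp}{p^0}\le\int S_*|u|\,(W'_*+W_*)\,d\Omega.
$$
For $\lambda_1$ we add these inequalities and use the second bound in (2.8). For $\lambda_0$ we use the first inequality with the first bound in (2.8), and we estimate $\mathcal C(u,S)$ by (3.2). With (2.2) and (2.5), this gives
$$
\frac d{dt}\|u\|_{L^1_m}\le C\|S\|_{L^\infty_{m+K_1}}\|u\|_{L^1_{K_1}}+C\|S\|_{H^2_{m+2}}\|u\|_{L^2}.
$$
Next, (3.1), (3.4), (3.7) and the sign of $(\mathcal C^-(S,u),u)$ give
$$
\frac d{dt}\|u\|^2_{L^2}\le C\|u\|_{L^2}\big(\|u\|_{L^2}+\mathcal S_{m_0}(u)\big).
$$
Finally, $L^{6/5}(\mathbb T^3)\subset H^{-1}(\mathbb T^3)$. By Lemma 3.3 and Hölder's inequality,
$$
[u]_{m_1}+[G]_{m_1}\le C\|u\|_{L^{6/5}_{m_2+1}}\le C\|u\|_{L^2}^{1/3}\|u\|^{2/3}_{L^1_m}.
$$

Let $\Delta(T)=\sup_{[0,T]}(\|u\|_{L^2}+\|u\|_{L^1_m})$. The last three inequalities and Proposition 5.1 with $\eta=1$ show that $\Delta(T)\le CT^{1/4}\Delta(T)$ for $T\le1$. Thus $u=0$ on a short interval, and the argument can be repeated. ∎

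### 6.3. Decay of the relative entropy

Let $f=F-J$ and
$$
\mathscr H(t)=\iint\Big(F\log\frac FJ-F+J\Big)dp\,dx.
$$
Lemma 7.2 will show that every solution satisfies, for $t_1\le t_2$,
$$
\mathscr H(t_2)+\int_{t_1}^{t_2}\!\iiint\big(\sqrt{F'F'_*}-\sqrt{FF_*}\big)^2d\Omega\,d\lambda\,dx\,dt\le\mathscr H(t_1). \tag{6.3}
$$
As in the theory of hydrodynamic limits [11], we linearize the square root:
$$
G=\sqrt F-\sqrt J=\sqrt J\,\phi.
$$
Then $G^2\le|f|$. So $\phi\in L^2(J\,dp)$, although $f$ decays only polynomially.

For $z\ge0$ we have
$$
(\sqrt z-1)^2\le z\log z-z+1\le C(\sqrt z-1)^2(1+\log_+z).
$$
Hence, if $\|f\|_Y\le1$,
$$
c\|f\|^2_{L^1}\le\|G\|^2_{L^2}\le\mathscr H\le C\|G\|^2_{L^2_{1/2}}\le C\|f\|_{L^1_1}. \tag{6.4}
$$

**Proposition 6.3.** *Assume (A1) and (A2). There is $\omega_0\in(0,1]$ with the following property. Let $F$ be a solution on $[0,T]$ that satisfies (6.3) and has the mass, momentum and energy of $J$. If $\|f\|_Y\le\omega_0$ on $[0,T]$, then for $t\le T$ and $R\ge1$,*
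$$
\mathscr H(t)\le Ce^{-ctR^{-2\kappa-1}}\mathscr H(0)+CR^{1-k}\sup_{[0,t]}\|f\|_{L^1_k}. \tag{6.5}
$$

*Proof.* **Step 1. Microscopic dissipation.** Let $m=K_1+5$ and
$$
A=\|G\|_{L^2_{-\kappa}},\qquad A_\perp=\|\sqrt J(\phi-\Pi\phi)\|_{L^2_{-\kappa}}.
$$
Since $G^2\le|f|$,
$$
\|G^2\|^2_{L^2_m}\le\|f\|_{L^\infty_{2(m+\kappa)}}A^2\le C\omega_0A^2. \tag{6.6}
$$
We also have the identity
$$
\sqrt{F'F'_*}-\sqrt{FF_*}=\sqrt{JJ_*}\,(\phi'+\phi'_*-\phi-\phi_*)+G'G'_*-GG_*.
$$
Replace $\lambda$ in (6.3) by the smaller finite measure $\lambda_\flat$. Proposition 4.1 and (6.6) give, in the sense of distributions,
$$
\frac{d\mathscr H}{dt}\le-cA_\perp^2+C\omega_0A^2. \tag{6.7}
$$

**Step 2. The macroscopic part.** Define $U(t,x)\in\mathcal N$ by requiring that $f^\perp=f-JU$ have zero moments against $\mathcal N$. Put $\mathcal E=A_\perp+\sqrt{\omega_0}\,A$. From $f=2J\phi+G^2$ and (6.6) we get
$$
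\|f^\perp\|_{L^2_m}\le C\mathcal E,\qquad \|f\|_{L^2_m}\le CA,\qquad A\le C\big(\|U\|_{L^2_x}+\mathcal E\big). \tag{6.8}
$$
Since $U$ is a collision invariant,
$$
Q(F,F)=Q(J,f^\perp)+Q(f^\perp,J)+Q(f,f).
$$
By Lemma 3.3, it follows that
$$
\Big\|\int Q(F,F)\psi\,dp\Big\|_{L^2_x}\le C\mathcal E\qquad(\psi\in\mathcal T_1). \tag{6.9}
$$

We now construct a compensating functional of Kawashima type [20]. Take Fourier series in $x$, and equip the complexification of $\mathcal N$ with the scalar product $\langle\cdot,\cdot\rangle_J$ of $L^2(J\,dp)$. The zero mode of $U$ vanishes by the conservation laws. For a frequency $\zeta\ne0$, let $e=\zeta/|\zeta|$ and define on $\mathcal N$
$$
T_0\psi=\Pi\big((e\cdot\hat p)\psi\big),\qquad T_1\psi=(1-\Pi)\big((e\cdot\hat p)\psi\big).
$$

The kernel of $T_1$ is $\mathbb Cp^0$. Indeed, $(e\cdot\hat p)p^0=e\cdot p\in\mathcal N$. Conversely, let $l$ be affine with $(e\cdot\hat p)l\in\mathcal N$. Since $p^0$ is not a rational function of $p$, the polynomial $(e\cdot p)l$ is a multiple of $1+|p|^2$. This forces $l=0$.

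Moreover, $T_0p^0=e\cdot p\notin\ker T_1$. By compactness of the sphere,
$$
|\psi|_J^2\le C\big(|T_1\psi|_J^2+|T_1T_0\psi|_J^2\big)\qquad(\psi\in\mathcal N,\ |e|=1). \tag{6.10}
$$

Define $V_\zeta\in\mathcal N$ by $\langle V_\zeta,\psi\rangle_J=\int f^\perp_\zeta\,\overline{T_1\psi}\,dp$. Testing the equation against $\psi$ and $T_1\psi$ gives
$$
\partial_tU_\zeta+\mathrm i|\zeta|(T_0U_\zeta+V_\zeta)=0,\qquad \partial_tV_\zeta+\mathrm i|\zeta|\,T_1^*T_1U_\zeta=|\zeta|\,W_\zeta.
$$
Here $W_\zeta$ consists of moments of $f^\perp_\zeta$ and of $|\zeta|^{-1}Q(F,F)_\zeta$. The test functions lie in a fixed finite-dimensional space. So (6.8) and (6.9) imply
$$
\sum_{\zeta\neq0}\big(|V_\zeta|_J^2+|W_\zeta|_J^2\big)\le C\mathcal E^2.
$$
Set
$$
\mathscr I=\sum_{\zeta\ne0}|\zeta|^{-1}\operatorname{Re}\Big(\langle V_\zeta,\mathrm iU_\zeta\rangle_J+c_1\langle T_1U_\zeta,\mathrm iT_1T_0U_\zeta\rangle_J\Big).
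$$
With subscripts omitted, the time derivative of each summand is at most
$$
-|T_1U|^2-c_1|T_1T_0U|^2+Cc_1|T_1U||U|+C(|V|+|W|)(|U|+|V|).
$$
For small $c_1>0$, (6.10) and Young's inequality give
$$
\frac{d\mathscr I}{dt}\le-c\|U\|^2_{L^2_x}+C\mathcal E^2.
$$
Also $|\mathscr I|\le CA^2\le C\mathscr H$.

**Step 3. Conclusion.** Let $\mathscr K=\mathscr H+c_2\mathscr I$. Choose first $c_2>0$ and then $\omega_0$ small. Then $\mathscr K$ is comparable to $\mathscr H$, and (6.7), (6.8) give $\mathscr K'\le-cA^2$. Splitting the integral in (6.4) at $p^0=R$ gives
$$
\mathscr K\le CR^{2\kappa+1}A^2+CR^{1-k}\|f\|_{L^1_k}.
$$
Now (6.5) follows from Grönwall's lemma. ∎

## 7. Existence and non-negativity

### 7.1. Local solutions

**Lemma 7.1.** *For every $M$ there are $T(M)>0$ and $C(M)$, independent of $n$, with the following property. If $F(0)\ge0$ and $\|F(0)\|_{X_k}\le M$, the equation with $Q^n$ has a unique solution in $C([0,T(M)];X_k)$. It is non-negative and satisfies*
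$$
\|F\|_{X_k}+\|\partial_tF\|_{L^1}\le C(M).
$$

*Proof.* Free transport is a strongly continuous group on $X_k$. The measure $\lambda^n$ is finite, and on its support the four energies are comparable, with constants depending on $n$. By the Leibniz rule and Sobolev embedding, $Q^n$ is a bounded bilinear map on $X_k$. So the contraction principle gives a unique local solution, which continues as long as its norm stays bounded.

To see that it is non-negative, add $C_nF$ to both sides of the equation. Take $C_n$ larger than the collision frequency on the ball used for the contraction. The resulting Duhamel map preserves non-negativity, and it gives
$$
F(t,x+t\hat p,p)\ge e^{-C_nt}F(0,x,p).
$$

It remains to bound the existence time uniformly in $n$. As long as $t\le1$ and $\|F(t)-F(0)\|_Z\le1$, Proposition 6.1 gives $\|F\|_{X_k}\le C(M)$. Then (3.6) gives $\|\partial_tF\|_{L^1}\le C(M)$. By Lemma 2.3,
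$$
\|F(t)-F(0)\|_Z\le C(M)\,t^\vartheta.
$$
A continuity argument completes the proof. ∎

*Proof of Theorem 1.1.* Let $F^n$ solve the equation with $Q^n$ and initial datum $F_0+J/n$. The embedding $X_k\subset L^1$ is compact. By Lemma 7.1 and the Arzelà–Ascoli theorem, a subsequence converges in $C([0,T];L^1)$, for some $T$ depending only on $M$. By Lemma 2.3 it also converges in $C([0,T];Z)$.

The limit $F$ is non-negative and bounded in $X_k$. By (3.6) and dominated convergence, $Q^n(F^n,F^n)\to Q(F,F)$ in $L^1$. Thus $F$ is a solution. It is unique by Proposition 6.2, so the whole sequence converges. ∎

**Lemma 7.2.** *Every solution on an interval $[0,T]$ conserves mass, momentum and energy, and satisfies (6.1) and (6.3).*

*Proof.* We first show that $F^n\to F$ in $C([0,T];Z)$. Suppose that this holds on $[0,T_1]$ with $T_1<T$. By Proposition 6.1, $\|F^n(T_1)\|_{X_k}\le M'$ for large $n$. Here $M'$ depends only on $T$, $\|F_0\|_{X_k}$ and $\sup_{[0,T]}\|F\|_Z$. Lemma 7.1, compactness and uniqueness then extend the convergence by the fixed time $T(M')$. Finitely many steps reach $T$.

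The conservation laws pass to the limit, and (6.1) follows by lower semicontinuity.

Each $F^n$ is bounded above by a constant and below by a positive multiple of $J$. Hence $|\log(F^n/J)|\le C_np^0$, and the usual entropy identity holds for $F^n$. The inequality
$$
(z-z')\log(z/z')\ge4\big(\sqrt z-\sqrt{z'}\big)^2
$$
gives (6.3) for $F^n$ and $\lambda^n$. Since $F^n\to F$ in $L^\infty_5$, the entropies converge at every time. Fatou's lemma now gives (6.3) for $F$. ∎

### 7.2. Global solutions

*Proof of Theorem 1.2.* Let $f=F-J$ and $d=\|f(0)\|_{L^1}\le d_0$. Let $T^*$ be the supremum of the times $T$ such that the solution exists on $[0,T]$ and $\|f\|_Z\le\omega_0$ there. By Lemma 2.3 and Theorem 1.1, $T^*>0$ when $d_0$ is small. All constants below are independent of $T^*$ and $d$.

For $t<T^*$, estimate (6.1) gives
$$
\|f(t)\|_{X_k}\le C(1+t)^\nu, \tag{7.1}
$$
with $\nu$ independent of $k$. Take $R=(1+t)^{1/(4\kappa+2)}$ in (6.5). If $k_0$ is large, we get
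$$
\mathscr H(t)\le C(1+t)^{\nu-(k-1)/(4\kappa+2)}\le C(1+t)^{-k/(8\kappa+4)}.
$$
On the other hand, (6.3) and (6.4) give
$$
\mathscr H(t)\le\mathscr H(0)\le C\|f(0)\|_{L^1_1}\le Cd^{1/2}.
$$
Taking the geometric mean of these two bounds and using (6.4) again, we obtain
$$
\|f(t)\|_{L^1}\le Cd^{1/8}(1+t)^{-k/(32\kappa+16)}.
$$

Set $c_0=\vartheta/(64\kappa+32)$, and increase $k_0$ so that $c_0k_0\ge\nu$. Lemma 2.3 and (7.1) yield
$$
\|f(t)\|_Z\le Cd^{\vartheta/8}(1+t)^{\nu-2c_0k}\le Cd^{\vartheta/8}(1+t)^{-c_0k}. \tag{7.2}
$$
For small $d_0$ the right side is at most $\omega_0/2$.

If $T^*$ were finite, (7.1) and Theorem 1.1 would extend the solution beyond $T^*$. By continuity in $Z$, the bound $\|f\|_Z\le\omega_0$ would persist for a short time, which contradicts the definition of $T^*$. Hence $T^*=\infty$, and (7.2) proves (1.6). Uniqueness is Proposition 6.2. ∎

## Appendix A. Collision invariants

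It is classical that a function which is additively conserved in all collisions belongs to $\mathcal N$. Since $\sigma$ may vanish on large sets, we need this conclusion for a single energy and a single angle.

**Lemma A.1.** *Fix $g>0$ and $0<\theta\le\pi/2$. If $\phi\in L^2_{\rm loc}(\mathbb H)$ satisfies $\phi'+\phi'_*=\phi+\phi_*$ $\Omega$-almost everywhere, then $\phi\in\mathcal N$.*

*Proof.* Convolution over the Lorentz group preserves the identity, and $\mathcal N$ is finite-dimensional. So we may assume that $\phi$ is smooth and that the identity holds for every collision with parameters $(g,\theta)$.

The pairs $(p,q)$ at distance $r$ with a given total momentum form a two-sphere. Collisions join the points of this sphere that lie at angular distance $\theta$, and any two points are linked by a finite chain of such steps. Hence $\phi(p)+\phi(q)$ is constant on the sphere. Regard $\nabla_{\mathbb H}\phi$ as a four-vector and differentiate along the sphere. This gives
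$$
\big\langle\nabla_{\mathbb H}\phi(p)-\nabla_{\mathbb H}\phi(q),\,\mathbf n\big\rangle=0\qquad\text{for all }\mathbf n\perp\mathbf p,\mathbf q.
$$
Define the lines $\mathfrak l_p=\nabla_{\mathbb H}\phi(p)+\mathbb R\mathbf p$ in $\mathbb R^4$. The last identity says that $\mathfrak l_p$ and $\mathfrak l_q$ meet, necessarily in exactly one point, whenever $\operatorname{dist}(p,q)=r$.

Let $p,q,\tilde q$ be the vertices of an equilateral triangle of side $r$. The three corresponding lines meet pairwise and have linearly independent directions, so they are concurrent. Any two points of the sphere of radius $r$ about $p$ are linked, within that sphere, by a chain of steps of length $r$. Thus the point $\mathbf z(p)=\mathfrak l_p\cap\mathfrak l_q$ does not depend on the choice of $q$ in that sphere.

By definition, $\mathbf z(p)=\mathbf z(q)$ whenever $\operatorname{dist}(p,q)=r$. Chains of such steps connect $\mathbb H$, so $\mathbf z$ is constant. Hence $\nabla_{\mathbb H}\phi$ is the tangential projection of a constant vector, and $\phi=\mathrm{const}+\langle\mathbf z,\mathbf p\rangle$. ∎
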